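\documentclass[12pt]{amsart}
\usepackage{parskip}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\kernel}{Ker}
\DeclareMathOperator{\Image}{Im}
\newcommand{\Gm}{\mathbb{G}_m}

\title[The norm principle for extended Clifford groups]{A short proof of the norm principle for extended Clifford groups}
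\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic not $2$ and $Q$ a non-degenerate quadratic form of even dimension over $K$. We give a short proof of the norm principle for the extended Clifford group $\Omega(Q)$. Bhaskhar, Chernousov and Merkurjev proved it for complete discretely valued $K$ under a hypothesis on the residue field, and Scavia recently proved it in general. Our argument rests on a dimension count for skew-adjoint operators and on classical theorems of Witt, Springer and Knebusch.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite separable field extension and let $T$ be a commutative linear algebraic group over $K$. Multiplying together the conjugates of an $L$-point of $T$ gives a $K$-point, and this defines the \textit{norm homomorphism} $\N_{L/K}:T(L)\to T(K)$. A homomorphism $f:G\to T$ of linear algebraic $K$-groups therefore yields three maps:
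\[\begin{tikzcd}
G(L) \arrow{r}{f} & T(L) \arrow{d}{\N_{L/K}} \\
G(K) \arrow{r}{f} & T(K).
\end{tikzcd}\]
The \textit{norm principle} for $f$ over $L/K$ is the inclusion
\[\N_{L/K}\big(f(G(L))\big)\subseteq f(G(K)).\]
For reductive $G$, the norm principle for $G$ over $L/K$ refers to the quotient map $G\to G/[G,G]$. When no extension is named, the inclusion is required for all finite separable $L/K$.

The first examples are the theorems of Scharlau and Knebusch on the norms of multipliers and of spinor norms of a quadratic form. Gille and Merkurjev proved norm principles for $R$-trivial elements (\cite{Gi93}, \cite{Me96}). Barquero and Merkurjev settled the reductive groups with no component of type $D_n$ ($n\geq 4$), $E_6$ or $E_7$ (\cite{BM00}). For components of type $D_n$ that come from a quadratic form $Q$, their method reduces the question to the extended Clifford group $\Omega(Q)$.

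Bhaskhar, Chernousov and Merkurjev showed that the norm principle for the groups $\Omega(Q)$ over a complete discretely valued field follows from the norm principle for such groups over the finite extensions of the residue field, provided the residue characteristic is not $2$ (\cite{BCM19}, Theorem 5.1). Scavia then proved it over every field of characteristic not $2$ (\cite{Sc26}, Theorem 1.1). He starts from the reduction in \cite{BCM19} to a quadratic extension $L/K$, with automorphism $\sigma$, and represents a given multiplier by a self-adjoint similitude $g$ over $L$. Using the rationality of a Weil restriction of $\Oo^+(Q)$, he moves $g$ into general position, so that $g\sigma(g)$ is regular semisimple. This product determines an \'etale algebra with involution and a maximal $K$-torus, and $g$ can be corrected by an isometry over $K$ so as to lie in that torus. Gille's theorem on $R$-trivial elements completes the proof, and finite fields are treated by Lang's theorem.

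In this paper we give a shorter proof of Scavia's theorem (Theorem \ref{main}), and hence of the theorem of Bhaskhar, Chernousov and Merkurjev (Corollary \ref{cdvf}). If $\omega\in\Omega(Q)(L)$ commutes with $\sigma(\omega)$, then $\omega\sigma(\omega)$ is a $K$-point, and the norm principle is evident for $\omega$. We show that every $L$-point has this property up to a factor from the even Clifford group, to which Knebusch's theorem applies.

The reduction to quadratic extensions is due to \cite{BCM19}, and we include a direct proof. The use of a self-adjoint $g$, of the product $g\sigma(g)$ and of a correcting isometry is due to \cite{Sc26}. What is new is that $g$ never has to be moved. A comparison of two dimensions produces a skew-adjoint operator over $K$ that anticommutes with $g$, and with this operator the correction works for arbitrary $g$ (Proposition \ref{key}). As a result we need no general position argument, no description of maximal tori and no $R$-equivalence, and finite fields are not a separate case.

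\subsection*{Notations}
All fields have characteristic not $2$, all quadratic forms are non-degenerate, and all subalgebras contain $1$. Let $(V,Q)$ be a quadratic space over $K$, with symmetric bilinear form $b$ satisfying $b(v,v)=Q(v)$. The adjoint of an operator $x$ is written $x^*$, and $x$ is \textit{skew} if $x^*=-x$. A \textit{similitude} with \textit{multiplier} $\lambda\in K^*$ is an operator $g$ with $g^*g=\lambda$. If $\dim V=2n$, it is \textit{proper} when $\det g=\lambda^n$. We write $[g]$ for the class of $g$ modulo scalars.

If $\dim Q=2$, then $\Omega(Q)$ is commutative by convention and there is nothing to prove. So whenever $\Omega(Q)$ appears we assume $\dim Q=2n\geq 4$. We use the following standard facts (\cite{KMRT98}, \S\S 13, 23; \cite{BM00}, Example 4.4).

\begin{enumerate}
\item[-] The group $\Omega(Q)$ is connected and reductive, with commutator subgroup $\Spin(Q)$. If $Z/K$ is the discriminant extension of $Q$, there is a central extension
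\[1\to \R_{Z/K}\Gm\to\Omega(Q)\xrightarrow{\chi}\PGO^+(Q)\to 1.\]
\item[-] The even Clifford group $\Gamma^+(Q)$ is a subgroup of $\Omega(Q)$. On it, $\chi$ is the composite $\Gamma^+(Q)\to\Oo^+(Q)\to\PGO^+(Q)$. The spinor norm $\sn:\Gamma^+(Q)\to\Gm$ identifies $\Gamma^+(Q)/\Spin(Q)$ with $\Gm$.
\item[-] For every field $F\supseteq K$, the maps $\Gamma^+(Q)(F)\to \Oo^+(Q)(F)$ and $\GO^+(Q)(F)\to\PGO^+(Q)(F)$ are onto. The group $\Sn(Q_F):=\sn(\Gamma^+(Q)(F))$ consists of the products of an even number of nonzero values of $Q_F$, and it contains $F^{*2}$.
\end{enumerate}

We set $T:=\Omega(Q)/\Spin(Q)$, let $f:\Omega(Q)\to T$ be the quotient map, and put
\[I(F):=f\big(\Omega(Q)(F)\big)\subseteq T(F).\]
The goal is to prove that $\N_{L/K}(I(L))\subseteq I(K)$.

\section{Reductions}

\subsection{The even Clifford group}
Apart from Witt cancellation, we need two theorems on quadratic forms.

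\begin{enumerate}
\item[-] \textit{Springer's theorem} (\cite{La05}, VII.2.7): an anisotropic form stays anisotropic over an extension of odd degree. Consequently, forms that become isometric over such an extension are isometric.
\item[-] \textit{Knebusch's norm principle} (\cite{La05}, VII.5.1): if $L/K$ is finite, the norm of a nonzero value of $Q_L$ is a product of $[L:K]$ values of $Q$. Consequently $\N_{L/K}(\Sn(Q_L))\subseteq\Sn(Q)$.
\end{enumerate}

\begin{lemma}\label{clifford}
If $L/K$ is finite separable and $\eta\in\Gamma^+(Q)(L)$, then $\N_{L/K}(f(\eta))\in I(K)$.
\end{lemma}

\begin{proof}
On $\Gamma^+(Q)$ we have $f=\iota\circ\sn$ for a $K$-homomorphism $\iota:\Gm\to T$. Hence $\N_{L/K}(f(\eta))=\iota(\N_{L/K}(\sn\eta))$. By Knebusch's norm principle this lies in $\iota(\Sn(Q))=f(\Gamma^+(Q)(K))$.
\end{proof}

\subsection{Reduction to quadratic extensions}
The next lemma is well known; compare (\cite{Bl11}, Theorem 4.6).

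\begin{lemma}\label{odd}
If $M/K$ has odd degree, then $T(K)\cap I(M)=I(K)$.
\end{lemma}

\begin{proof}
For $t\in T(K)$, the fibre $f^{-1}(t)$ is a $\Spin(Q)$-torsor, and it has an $F$-point exactly when $t\in I(F)$. So it suffices to show that a class $\xi\in\HH^1(K,\Spin(Q))$ which becomes trivial over $M$ is trivial.

By Springer's theorem, $\xi$ has trivial image in $\HH^1(K,\Oo(Q))$. Its image in $\HH^1(K,\Oo^+(Q))$ is then trivial too, because $Q$ has an isometry of determinant $-1$. For each field $F\supseteq K$, the double cover $\Spin(Q)\to\Oo^+(Q)$ gives an exact sequence of pointed sets
\[\Sn(Q_F)\to F^*/F^{*2}\to\HH^1(F,\Spin(Q))\to\HH^1(F,\Oo^+(Q)).\]
Thus $\xi$ comes from some $a\in K^*$, and $a\in\Sn(Q_M)$. Knebusch's norm principle gives $a^{[M:K]}\in\Sn(Q)$. The exponent is odd, so $a\in\Sn(Q)$ and $\xi$ is trivial.
\end{proof}

\begin{proposition}[\cite{BCM19}, Theorem 2.7]\label{reduction}
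Suppose that $\N_{F'/F}(I(F'))\subseteq I(F)$ whenever $F/K$ is finite separable and $F'/F$ is quadratic. Then $\Omega(Q)$ satisfies the norm principle.
\end{proposition}

\begin{proof}
Let $L/K$ be finite separable, with Galois closure $E$, and let $t\in I(L)$. Let $M$ be the fixed field of a Sylow $2$-subgroup of $\Gal(E/K)$. Then $L\otimes_KM=\prod_i M_i$ for fields $M_i$ between $M$ and $E$. Since $\Gal(E/M)$ is a $2$-group, each $M_i/M$ is a tower of quadratic extensions. If $t_i\in I(M_i)$ is the image of $t$, the hypothesis gives
\[\N_{L/K}(t)=\prod_i\N_{M_i/M}(t_i)\in I(M).\]
As $[M:K]$ is odd, Lemma \ref{odd} shows that $\N_{L/K}(t)\in I(K)$.
\end{proof}

\section{An inductive construction}

This section is linear algebra, and the dimension of $Q$ is arbitrary.

\subsection{Lemmata}
The first lemma is an easy anisotropic form of Wonenburger's factorization of isometries into two involutions (\cite{Wo66}). We shall use it twice.

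\begin{lemma}\label{conjugation}
Let $Q$ be anisotropic and let $C\subseteq\End_K(V)$ be a commutative subalgebra stable under $*$. Then $Q$ has an isometry $c$ with $c^2=1$ and $cxc^{-1}=x^*$ for all $x\in C$.
\end{lemma}

\begin{proof}
Every subspace of $V$ is non-degenerate, and the orthogonal complement of a $C$-submodule is a $C$-submodule. So $V$ is an orthogonal sum of cyclic submodules, and we may assume $V=Cv$. For $x\in C$,
\[Q(x^*v)=b(xx^*v,v)=b(x^*xv,v)=Q(xv).\]
In particular $xv=0$ forces $x^*v=0$. Hence $c(xv):=x^*v$ is a well defined isometry, and it has the stated properties.
\end{proof}

The second lemma is a consequence of a theorem of Vinroot (\cite{Vi06}; see \cite{Sc26}, Lemma 5.1). It also follows at once from the first.

\begin{lemma}\label{root}
If $\lambda$ is a multiplier of $Q$, there is $g\in\End_K(V)$ with $g^*=g$ and $g^2=\lambda$.
\end{lemma}

\begin{proof}
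It suffices to find a similitude $g$ with multiplier $\lambda$ and $g^2=\lambda$, since then $g^*=\lambda g^{-1}=g$. On the hyperbolic plane with form $XY$, take $(X,Y)\mapsto(\lambda Y,X)$. By Witt cancellation we may therefore assume that $Q$ is anisotropic. Let $u$ be a similitude with multiplier $\lambda$. The algebra $K[u]$ contains $u^*=\lambda u^{-1}$, so Lemma \ref{conjugation} applies to it. Then $g:=uc$ has multiplier $\lambda$, and $g^2=u(cuc^{-1})=uu^*=\lambda$.
\end{proof}

\subsection{Similitudes that commute with their conjugates}
Let $L/K$ be a quadratic field extension with nontrivial automorphism $\sigma$. Then $\sigma$ acts on $\End_L(V_L)$, commutes with $*$, and has fixed algebra $\End_K(V)$.

\begin{proposition}\label{key}
Let $\lambda\in L^*\setminus L^{*2}$ be a multiplier of $Q_L$. Then there are an invertible skew operator $J\in\End_K(V)$ and a similitude $\gamma$ of $Q_L$ with multiplier $\lambda$ such that $J$, $\gamma$ and $\sigma(\gamma)$ commute with one another.
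\end{proposition}

\begin{proof}
We use induction on $\dim V$. Solutions for two spaces give a solution for their orthogonal sum. On the hyperbolic plane with form $XY$, take $J=\mathrm{diag}(1,-1)$ and $\gamma=\mathrm{diag}(\lambda,1)$. By Witt cancellation over $L$, we may thus assume that $V\neq 0$ and that $Q$ is anisotropic over $K$.

Lemma \ref{root}, applied over $L$, gives $g\in\End_L(V_L)$ with $g^*=g$ and $g^2=\lambda$. Over $L(\sqrt{\lambda})$ the two eigenspaces of $g$ are orthogonal. They are Galois conjugate, so they have the same dimension $n\geq1$, and $\dim V=2n$.

\textbf{Construction of $J$.} The skew operators on $V_L$ that commute with $g$ form an $L$-space of dimension $2\binom n2$, as one sees on the two eigenspaces. The $K$-linear map $x\mapsto gx+xg$ sends the skew operators on $V$ into this space. Its source has $K$-dimension $2n^2-n$, and its target has $K$-dimension $2n^2-2n$. So there is a nonzero skew $J\in\End_K(V)$ with
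\[gJ=-Jg.\]
As $Q$ is anisotropic and $J$ is skew, $V=\kernel J\perp\Image J$. Both summands are stable under $g$ after extension to $L$, so $\lambda$ is a multiplier of both over $L$. If $\kernel J\neq0$, we are done by induction. We may therefore assume that $J$ is invertible.

\textbf{Construction of $\gamma$.} Put $h:=g\sigma(g)$. Since $J$ anticommutes with $g$ and with $\sigma(g)$, the algebra $L[J,h]$ is commutative. It is stable under $*$ and $\sigma$, because
\[h^*=\sigma(h)=\sigma(g)g=\lambda\sigma(\lambda)h^{-1}.\]
Hence $L[J,h]=C\otimes_KL$ for a commutative $*$-stable subalgebra $C\subseteq\End_K(V)$. Let $c$ be the isometry of $Q$ that Lemma \ref{conjugation} attaches to $C$, and set $\gamma:=gc$. This is a similitude with multiplier $\lambda$.

We have $gJg^{-1}=-J=J^*$ and $ghg^{-1}=\sigma(g)g=h^*$. So $g$, like $c$, acts on $L[J,h]$ by conjugation as $x\mapsto x^*$. It follows that $\gamma$ commutes with all of $L[J,h]$. Finally $\sigma(\gamma)=\sigma(g)c=\lambda^{-1}h^*\gamma$, and this commutes with $J$ and with $\gamma$.
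\end{proof}

\section{Over arbitrary fields}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K$ be any field of characteristic not $2$ and let $Q$ be a non-degenerate quadratic form of even dimension over $K$. Then $\Omega(Q)$ satisfies the norm principle.
\end{theorem}

\subsection{Lifting commuting similitudes}
Commuting similitudes need not have commuting lifts to $\Omega(Q)$. For example, if $e_1,e_2,e_3$ are orthogonal and anisotropic, then $e_1e_2$ and $e_1e_3$ anticommute in $\Gamma^+(Q)$, while their images in $\Oo^+(Q)$ commute. The role of $J$ is to exclude this.

\begin{lemma}\label{lift}
Let $J$ be an invertible skew operator and let $\gamma_1,\gamma_2$ be similitudes, all over a field $L\supseteq K$. Suppose that $J,\gamma_1,\gamma_2$ commute with one another. Then $\gamma_1$ and $\gamma_2$ are proper, and any $\omega_1,\omega_2\in\Omega(Q)(L)$ with $\chi(\omega_i)=[\gamma_i]$ commute.
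\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed. Since $J$ is skew, its generalized eigenspaces for $a$ and $a'$ are orthogonal unless $a+a'=0$. The eigenvalues are nonzero, so they fall into pairs $\{a,-a\}$. Choose one from each pair. Let $W$ be the sum of the corresponding generalized eigenspaces and let $W'$ be the sum of the others. Then $V_L=W\oplus W'$, and both summands are totally isotropic and stable under $\gamma_1$ and $\gamma_2$.

The form $b$ identifies $W'$ with the dual of $W$. Restriction to $W$ and the multiplier thus identify the group of similitudes preserving $W$ and $W'$ with $\GL(W)\times\Gm$. The element $(x,\rho)$ acts on $W'$ as $\rho$ times the inverse transpose of $x$. Its determinant is $\rho^n$, so it is proper.

Let $A\subseteq\End_L(W)$ be the commutative algebra generated by the restrictions of $\gamma_1$ and $\gamma_2$. Its unit group $A^\times$ is open in $A$, hence connected. So the image of $A^\times\times\Gm$ in $\PGO^+(Q)(L)$ is a closed connected commutative subgroup containing $[\gamma_1]$ and $[\gamma_2]$. Its preimage $S$ under $\chi$ contains $\omega_1$ and $\omega_2$, and is connected because $\kernel\chi$ is a torus. The commutator subgroup $[S,S]$ is then connected. It lies in $\Spin(Q)\cap\kernel\chi$, which is central in $\Spin(Q)$ and so finite. Hence $[S,S]=1$.
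\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{reduction}, it is enough to treat a quadratic extension $L/K$ of an arbitrary base field. Let $\sigma$ be its nontrivial automorphism and let $\omega_0\in\Omega(Q)(L)$. Write $\chi(\omega_0)=[g_0]$, where $g_0$ is a proper similitude of $Q_L$, and let $\lambda$ be the multiplier of $g_0$.

If $\lambda$ is a square in $L$, let $\gamma$ be a scalar with $\gamma^2=\lambda$. Otherwise take $\gamma$ from Proposition \ref{key}; it is proper by Lemma \ref{lift}. In both cases $g_0\gamma^{-1}$ lies in $\Oo^+(Q)(L)$, so it lifts to some $\eta\in\Gamma^+(Q)(L)$. Write $\omega_0=\eta\omega$. Then $\chi(\omega)=[\gamma]$ and $\chi(\sigma(\omega))=[\sigma(\gamma)]$.

The elements $\omega$ and $\sigma(\omega)$ commute. In the first case this is because they are central, and in the second it follows from Lemma \ref{lift}. Therefore $\omega\sigma(\omega)$ is fixed by $\sigma$ and lies in $\Omega(Q)(K)$. By Lemma \ref{clifford},
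\[\N_{L/K}(f(\omega_0))=\N_{L/K}(f(\eta))\cdot f\big(\omega\sigma(\omega)\big)\in I(K).\]
This proves the theorem. \qed

\subsection{Complete discretely valued fields}
Theorem \ref{main} contains the main theorem of \cite{BCM19}, and the hypothesis made there on forms over extensions of the residue field is not needed.

\begin{corollary}\label{cdvf}
Let $K$ be a complete discretely valued field whose residue field has characteristic not $2$. Then $\Omega(Q)$ satisfies the norm principle for every non-degenerate quadratic form $Q$ of even dimension over $K$.
\end{corollary}

\begin{proof}
The characteristic of $K$ is either $0$ or that of its residue field, so Theorem \ref{main} applies.
\end{proof}

\end{document}
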